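\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S^{N-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{On the Boltzmann Equation with Soft Potentials:\\
A Short Proof of Strong Convergence to Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Carlen, Carvalho and Lu proved that for soft potentials $(-4\le\gamma<0)$, with or
without angular cutoff, the moments of every weak solution of the spatially homogeneous
Boltzmann equation grow at most linearly. They deduced time averaged strong convergence
to equilibrium when a moment of order greater than $2+|\gamma|$ is finite. We give a
short, self-contained proof of this theorem under the same hypotheses. It uses one
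splitting of the collision integral and an elementary lemma on spherical means, and no
smoothing estimate for the gain operator. We also shorten the proof of their algebraic
rate for cutoff kernels with $\gamma\ge-1$, and improve the exponent.
\end{abstract}

\section{Introduction}

For hard potentials with angular cutoff, solutions of the spatially homogeneous Boltzmann
equation have moments bounded uniformly in time, and under mild assumptions they relax
exponentially fast \cite{Mo}. Soft potentials present two further obstacles. Fast
particles collide rarely, so the available moment bounds grow with time. Moreover, the
collision kernel is singular at zero relative velocity.

Linear growth of moments was proved by Desvillettes \cite{De} for cutoff kernels with
$\gamma>-1$. Desvillettes and Mouhot \cite{DM07} gave a short proof for cutoff kernels
with $\gamma>-2$ and with the singularity removed. For such regularized kernels, Toscani
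and Villani \cite{TV} showed that slowly growing bounds suffice for algebraic convergence.
Carlen, Carvalho and Lu \cite{CCL} treated the whole range $-4\le\gamma<0$, for all weak
solutions and without regularizing the kernel. Later work gives rates by exploiting
diffusive smoothing, for the Landau equation \cite{CDH} and for moderately soft potentials
without cutoff \cite{HJ}. The kernels allowed in \cite{CCL} need not have any such effect.

Our purpose is to give simpler proofs of the convergence theorems of \cite{CCL}. We first
fix the setting.

\subsection{The equation and its collision kernel}

Let $N\ge2$. The equation is
\[
\partial_tf=Q(f)=\int_{\R^N\times\Sph}B(v-v_*,\sigma)(f'f_*'-ff_*)\,d\sigma\,dv_*,
\tag{B}
\]
where $f_*,f',f_*'$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|z|}2\sigma,
\qquad z=v-v_*.
\]
Write $\sigma=\cos\theta\,{\bf k}+\sin\theta\,\omega$, where ${\bf k}=z/|z|$,
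$\theta\in[0,\pi]$, and $\omega\perp{\bf k}$ is a unit vector. The kernel $B\ge0$ is a
Borel function of $|z|$ and $\cos\theta$. With $\la v\ra=(1+|v|^2)^{1/2}$, we assume that
for some $-4\le\gamma<0$ and some positive constants $A_*,A^*$,
\[
B>0\ \text{a.e.},\qquad
A_*\la z\ra^\gamma\le A(z):=\int_{\Sph}B\sin^2\theta\,d\sigma\le A^*|z|^\gamma .
\tag{1.1}
\]
We use the abbreviations
\[
F=ff_*,\quad F'=f'f_*',\quad x=\la v\ra^2,\quad y=\la v_*\ra^2,\quad E=x+y,\quad
d\mu=d\sigma\,dv\,dv_*,
\]
and $\iint$ denotes integration in $dv\,dv_*$. Note that $|z|^2+|v+v_*|^2=2E-4$.
The involution $(v,v_*,\sigma)\mapsto(v',v_*',{\bf k})$ preserves $d\mu$, $\theta$, $|z|$,
$v+v_*$ and $E$, and it exchanges primed and unprimed quantities. We call it the
\emph{collision symmetry}.

\subsection{The class of weak solutions}

Put $\|f\|_{L^1_r}=\int\la v\ra^r|f|\,dv$. For $f\ge0$ we also write this as $m_r(f)$, or
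$m_r$. Call $f\ge0$ \emph{normalized} if $\int(1,v,|v|^2)f\,dv=(1,0,N)$. The normalized
Maxwellian is $M=(2\pi)^{-N/2}e^{-|v|^2/2}$. For normalized $f$ let
\[
H(f)=\int f\log f\,dv,\qquad H(f|M)=\int f\log\frac fM\,dv=H(f)-H(M)\ge0 .
\]
Let $j(a,b)=(a-b)\log(a/b)\in[0,\infty]$, with $j(0,0)=0$. Since
$j(a,b)\ge4(\sqrt a-\sqrt b)^2$, the entropy dissipation satisfies
\[
D(f):=\frac14\int B\,j(F',F)\,d\mu\ \ge\ \int B\,(\sqrt{F'}-\sqrt F)^2\,d\mu .
\tag{1.2}
\]
For $\vp\in C^2(\R^N)$ let $\Delta\vp=\vp'+\vp_*'-\vp-\vp_*$. Let $\overline{\Delta\vp}$
be the mean of the values of $\Delta\vp$ at $\omega$ and at $-\omega$, and set
\[
L\vp(v,v_*)=\int_{\Sph}B\,\overline{\Delta\vp}\,d\sigma .
\]
By Lemma 2.1 below this integral converges absolutely for $z\neq0$. It therefore agrees
with the iterated integral used in \cite{CCL}. The following definition is that of
\cite{CCL}, and goes back to \cite{A81,Go,V98}.

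\head{Definition.} {\it Let $f_0$ be normalized, with $H(f_0)<\infty$. A measurable
function $f\ge0$ on $\R^N\times[0,\infty)$, bounded in $L^1_2\cap L\log L$ uniformly in
time, is a weak solution with initial datum $f_0$ if for all $t\ge0$
\[
H(f(t))+\int_0^tD(f(\tau))\,d\tau\le H(f_0),
\tag{1.3}
\]
and, for every $\vp\in C^2$ with bounded second derivatives,
\[
\int\vp f(t)\,dv=\int\vp f_0\,dv+\int_0^t{\cal Q}(f(\tau),\vp)\,d\tau .
\tag{1.4}
\]
Here ${\cal Q}(f,\vp)=\frac12\iint F\,L\vp$ if $\gamma\ge-2$, and
${\cal Q}(f,\vp)=-\frac14\int B\,\Delta\vp\,(F'-F)\,d\mu$ if $\gamma<-2$.}

\medskip
Taking $\vp=1,v_i,|v|^2$ shows that $f(t)$ stays normalized. Hence (1.3) gives
\[
H(f(t)|M)\le H(f_0|M),\qquad \int_0^\infty D(f(t))\,dt\le H(f_0|M).
\tag{1.5}
\]

\subsection{Statement of the results}

The main theorem is Theorem 1 of \cite{CCL}.

\head{Theorem 1.} {\it Assume (1.1). Let $f_0\in L^1_s$, $s>2$, be normalized with finite
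entropy, and let $f$ be any weak solution with initial datum $f_0$.

{\rm (I)} For all $t>0$,
\[
\|f(t)\|_{L^1_s}\le C_s(1+t),\qquad
\frac1t\int_0^t\|f(\tau)\|_{L^1_{s+\gamma}}\,d\tau\le C_s .
\]
The constant depends only on $N,\gamma,A_*,A^*,s,\|f_0\|_{L^1_s}$ and, if $\gamma<-2$, on
$H(f_0)$.

{\rm (II)} If $s>2+|\gamma|$, then}
\[
\lim_{T\to\infty}\frac1T\int_0^T\|f(t)-M\|_{L^1_2}\,dt=0 .
\]

\head{Remarks.} (1) In \cite{CCL}, part (I) is proved separately for $\gamma\ge-2$ and
$\gamma<-2$, using cuts at $|v|=R|v_*|$ and $|z|=\lambda$ whose parameters must be tuned.
We make a single cut, at $|z|^2=E/8$. On one side $A(z)$ is comparable to $E^{\gamma/2}$,
and on the other $\la v\ra$ is comparable to $\la v_*\ra$. One computation then covers all
$\gamma$. The use of $D$ to control the singularity is due to Villani \cite{V98}. From
\cite{CCL} we keep the mixed weak form, the induction that makes the moments finite, the
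convexity step in the Povzner inequality, and the use of $D$ as a Gronwall weight.

(2) In \cite{CCL}, part (II) rests on Lions' compactness theorem for the gain operator
\cite{Li}, obtained from a Fourier smoothing estimate \cite{BD,Lu98}. That proof also needs
weak equicontinuity in time and a selection of good times. We instead average one
inequality that holds at fixed time (Proposition 4.2). The compactness comes from
Lemma 4.1, a qualitative dual form of Lions' theorem. Its proof uses only that two random
points of a random sphere have a joint density.

\medskip
The second theorem contains Theorem 3 of \cite{CCL}, where $s>10$ and $\lambda=(s-10)/12$.

\head{Theorem 2.} {\it Suppose that $-1\le\gamma<0$, $K_*>0$, and
\[
K_*\la z\ra^\gamma\le B\le b(\cos\theta)|z|^\gamma,\qquad
\int_{\Sph}b(\cos\theta)\,d\sigma<\infty .
\tag{1.6}
\]
Let $f_0$ be normalized, with $\int\la v\ra^sf_0(1+|\log f_0|)\,dv<\infty$ for some $s>7$.
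Then there is a weak solution with initial datum $f_0$ such that, for every
$0<\lambda<(s-7)/6$,}
\[
\|f(t)-M\|_{L^1_2}\le C_\lambda(1+t)^{-\lambda},\qquad t\ge0 .
\]

Like the original, our proof of Theorem 2 quotes Villani's entropy production inequality
\cite{V03}. It also borrows two ideas from \cite{CCL}: mixing $f$ with $M$ to create a
lower bound, and using a collision invariant weight to cancel the singularity. The longest
part of the original proof follows the mixture in time. We avoid this by using the mixture
only at fixed time and estimating $f\log(1+f)$ directly. We do not revisit the lower bounds
on the rate, which are deduced in \cite{CCL} from part (I) by a short computation.

\section{Two Lemmas on Collision Integrals}

In this section $c$ and $C$ are positive constants depending only on $N,\gamma,A_*,A^*$ and
the order of the moment considered. The first lemma is standard \cite{Go,V98,CCL}.

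\head{Lemma 2.1.} {\it Let $\vp\in C^2$, and let $\Lambda$ be the supremum of
$|\partial^2\vp(u)|$ over $\la u\ra^2\le E$. Then}
\[
|\Delta\vp|\le2\Lambda|z|^2\sin\theta,\qquad
|\overline{\Delta\vp}|\le2\Lambda|z|^2\sin^2\theta .
\]

\head{Proof.} Let $e(\tau)=\frac12|z|(\cos\tau\,{\bf k}+\sin\tau\,\omega)$ and
$v_\pm=\frac12(v+v_*)\pm e(\tau)$. Both points lie in the ball $\la u\ra^2\le E$. The
function $q(\tau)=\vp(v_+)+\vp(v_-)$ has period $\pi$, and
\[
\dot q=\dot e\cdot\big(\nabla\vp(v_+)-\nabla\vp(v_-)\big),
\]
\[
\ddot q=-e\cdot\big(\nabla\vp(v_+)-\nabla\vp(v_-)\big)
+\dot e\cdot\big(\partial^2\vp(v_+)+\partial^2\vp(v_-)\big)\dot e .
\]
Thus $|\dot q|,|\ddot q|\le\Lambda|z|^2$. Choose $\tau\in\{\theta,\theta-\pi\}$ with
$|\tau|\le\pi/2$, so that $|\tau|\le\frac\pi2\sin\theta$. Then $\Delta\vp=q(\tau)-q(0)$ and
$\overline{\Delta\vp}=\frac12(q(\tau)+q(-\tau))-q(0)$. Taylor's formula gives both
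bounds. \hfill$\Box$

\medskip
Let $\Omega_0=\{|z|^2\le E/8\}$. This set is invariant under the collision symmetry. On it,
$(x-y)^2=((v+v_*)\cdot z)^2\le E^2/4$, while always $4xy=E^2-(x-y)^2$. Off it,
$E/8<|z|^2<\la z\ra^2\le2E$. Therefore
\[
E^2\le6xy\ \ \text{on }\Omega_0,\qquad
cE^{\gamma/2}\le A(z)\le CE^{\gamma/2}\ \ \text{off }\Omega_0 .
\tag{2.1}
\]
Put $\Omega=\Omega_0$ if $\gamma<-2$ and $\Omega=\emptyset$ if $\gamma\ge-2$. Define
\[
I(f,\vp)=\frac12\iint_{\Omega^c}F\,L\vp,\qquad
J(f,\vp)=-\frac14\int_\Omega B\,\Delta\vp\,(F'-F)\,d\mu .
\]

\head{Lemma 2.2.} {\it Let $f$ be normalized, with $D(f)<\infty$.

{\rm (I)} Let $r\ge2$ and $|\partial^2\vp|\le\la v\ra^{r-2}$. The integrands of $I$ and $J$
are dominated by functions independent of $\vp$, whose integrals are at most
$Cm_{r+\gamma/2}$ and $C\sqrt{D(f)}\,m_{r+\gamma/2}$ respectively.

{\rm (II)} If $\partial^2\vp$ is bounded, then ${\cal Q}(f,\vp)=I(f,\vp)+J(f,\vp)$.}

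\head{Proof.} (I) Lemma 2.1 applies with $\Lambda\le E^{r/2-1}$. It gives
\[
|L\vp|\le CE^{r/2-1}|z|^{2+\gamma}\le CE^{(r+\gamma)/2}\quad\text{on }\Omega^c ,
\tag{2.2}
\]
where we used $|z|^2\le2E$ if $\gamma\ge-2$, and $|z|^2>E/8$ otherwise. The right side is
at most $C(\la v\ra^{r+\gamma/2}+\la v_*\ra^{r+\gamma/2})$, which proves the claim for $I$.

For any collision invariant function $W(v,v_*)\ge0$, the Cauchy--Schwarz inequality, (1.2)
and the collision symmetry give
\[
\int BW\sin\theta\,|F'-F|\,d\mu\le2\sqrt{D(f)}\,\Big(\iint A(z)W^2F\Big)^{1/2}.
\tag{2.3}
\]
Take $W=E^{r/2-1}|z|^2{\bf 1}_\Omega$. Since $4+\gamma\ge0$ and $r+\gamma/2\ge0$, (2.1)
gives
\[
A(z)W^2\le CE^{r+\gamma/2}{\bf 1}_\Omega\le C\la v\ra^{r+\gamma/2}\la v_*\ra^{r+\gamma/2}.
\]
This proves the claim for $J$.

(II) Only $\gamma<-2$ needs proof. By (2.3) with $W=|z|^2$, the integral defining
${\cal Q}$ converges absolutely. On $Z_\eps=\Omega^c\cap\{\sin\theta>\eps\}$ we have
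$B|\Delta\vp|\le2\Lambda\eps^{-1}B|z|^2\sin^2\theta$, and $|z|^{2+\gamma}$ is bounded. So
$B\,\Delta\vp\,F$ is integrable on $Z_\eps$. The collision symmetry, followed by
$\omega\mapsto-\omega$, gives
\[
-\frac14\int_{Z_\eps}B\,\Delta\vp\,(F'-F)\,d\mu
=\frac12\int_{Z_\eps}B\,\overline{\Delta\vp}\,F\,d\mu .
\]
Let $\eps\to0$, using the second bound of Lemma 2.1 to dominate the right side.
\hfill$\Box$

\section{Growth of the Moments of Weak Solutions}

We need one inequality of Povzner type. Its constants are of the same kind as in Section 2.

\head{Lemma 3.1.} {\it Let $\vp=\la v\ra^s$ with $s>2$, and let $\kappa=(s+\gamma)/2$.
Then}
\[
{\bf 1}_{\Omega^c}L\vp\le-cE^\kappa+Cxy\,(1+E^{\kappa-2}).
\tag{3.1}
\]

\head{Proof.} Let $p=s/2>1$. For $|u|\le E-2$ put
\[
\Psi(u)=\Big(\frac{E+u}2\Big)^p+\Big(\frac{E-u}2\Big)^p .
\]
Both bases lie in $[1,E]$, and one of them is at least $E/2$. Hence
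\[
2cE^{p-2}\le\Psi''\le C(1+E^{p-2}).
\]
Now fix $u=x-y=|z|(v+v_*)\cdot{\bf k}$ and $w=|z|(v+v_*)\cdot\omega$. Since
$|v'|^2-|v_*'|^2=u\cos\theta+w\sin\theta$, we have
\[
\Delta\vp=\Psi(u\cos\theta+w\sin\theta)-\Psi(u).
\]
Also $u^2+w^2\le|z|^2|v+v_*|^2\le E^2$, so $w^2\le E^2-u^2=4xy$. Reversing $\omega$
reverses $w$. Taylor's formula at $u\cos\theta$ therefore gives
\[
\overline{\Delta\vp}\le\Psi(u\cos\theta)-\Psi(u)+Cxy(1+E^{p-2})\sin^2\theta .
\]
The function $\Psi(u)-cE^{p-2}u^2$ is even and convex, hence nondecreasing in $|u|$. So
\[
\Psi(u\cos\theta)-\Psi(u)\le-cE^{p-2}u^2\sin^2\theta=-cE^{p-2}(E^2-4xy)\sin^2\theta .
\]
Integrating against $B\,d\sigma$, we obtain
\[
L\vp\le A(z)\big(-cE^p+Cxy(1+E^{p-2})\big).
\]
Off $\Omega_0$, this and (2.1) give (3.1). On $\Omega_0$, the left side of (3.1) is at most
$CE^\kappa$ by (2.2), and $E^\kappa\le6xyE^{\kappa-2}$ by (2.1). So (3.1) holds there too,
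after enlarging $C$. \hfill$\Box$

\head{Proof of Theorem 1, part (I).} Write $m_r(t)=m_r(f(t))$ and $D=D(f(t))$. By (1.5),
$D$ is finite almost everywhere and $\sqrt D$ is locally integrable.

\head{Step 1.} We show that for $2\le r\le s$ the function $m_r$ is locally bounded, and
\[
m_r(t)=m_r(0)+\int_0^t(I+J)\big(f(\tau),\la\cdot\ra^r\big)\,d\tau .
\tag{3.2}
\]
Suppose that $m_{r+\gamma/2}$ is locally bounded, as it is when $r+\gamma/2\le2$. Let
$\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ near $0$. The functions
$\vp_n=\la v\ra^r\chi(v/n)$ satisfy $|\partial^2\vp_n|\le C\la v\ra^{r-2}$ uniformly in
$n$. Insert them in (1.4) and apply Lemma 2.2. Monotone convergence on the left and
dominated convergence on the right give (3.2), with
\[
m_r(t)\le m_r(0)+C\int_0^t(1+\sqrt D)\,m_{r+\gamma/2}\,d\tau .
\]
So $m_r$ is locally bounded. We reach $r=s$ in finitely many steps of length at most
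$|\gamma|/2$.

\head{Step 2.} Take $r=s$ and integrate (3.1) against $F$. Whatever the sign of $\kappa$,
we have $E^\kappa\ge x^\kappa-1$. Where $x\ge y$ we have $x\le E\le2x$, so that
$xyE^{\kappa-2}\le Cx^{\kappa-1}y$; the region $y\ge x$ is symmetric. Since $m_2=N+1$, it
follows that
\[
I\le-c\,m_{s+\gamma}+C(1+m_{s+\gamma-2}).
\]
The last moment is absorbed by means of
$\la v\ra^{s+\gamma-2}\le\eps\la v\ra^{s+\gamma}+C_\eps$. After renaming $c$, we have
$I\le-2c\,m_{s+\gamma}+C$. By Lemma 2.2 and the Cauchy--Schwarz inequality,
\[
|J|\le C\sqrt D\,m_{s+\gamma/2}\le C\sqrt{D\,m_s\,m_{s+\gamma}}
\le c\,m_{s+\gamma}+CD\,m_s .
\]
Thus (3.2) yields
\[
m_s(t)+c\int_0^tm_{s+\gamma}\,d\tau\le m_s(0)+Ct+C\int_0^tD\,m_s\,d\tau .
\]
By Gronwall's lemma and (1.5), the left side is at most $(m_s(0)+Ct)\,e^{CH(f_0|M)}$. If
$\gamma\ge-2$, then $J=0$ and the exponential factor is absent. This proves the first bound
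of (I), and the second for $t\ge1$. For $t<1$ the second follows from the first, because
$m_{s+\gamma}\le m_s$. \hfill$\Box$

\section{Convergence to Equilibrium in Time Average}

For a bounded Borel function $h$ on $\R^N$, let
\[
Ph(v,v_*)=\frac1{|\Sph|}\int_{\Sph}h(v')\,d\sigma
\]
be its mean over the sphere with diameter $[v,v_*]$.

\head{Lemma 4.1.} {\it If the functions $h_n$ are uniformly bounded and tend to $0$
weakly-$*$ in $L^\infty(\R^N)$, then $\iint(Ph_n)^2MM_*\to0$.}

\head{Proof.} Let $V,V_*,\sigma_1,\sigma_2$ be independent, with $V,V_*$ standard Gaussian
and $\sigma_1,\sigma_2$ uniform on $\Sph$. Put
\[
X_i=\tfrac12(V+V_*)+\tfrac12|V-V_*|\,\sigma_i,\qquad i=1,2 .
\]
The integral in question is the expectation of $h_n(X_1)h_n(X_2)$.

The vector $X_2-X_1$ has a density. Indeed, its law is rotation invariant, and its length
$\frac12|V-V_*||\sigma_2-\sigma_1|$ has a density because $\sigma_1\ne\sigma_2$ almost
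surely. Since $V+V_*$ is independent of $V-V_*$, the conditional law of $X_1$ given
$(V-V_*,\sigma_1,\sigma_2)$ is a nondegenerate Gaussian. Hence $(X_1,X_2-X_1)$ has a joint
density, and so $(X_1,X_2)$ has a density $\Gamma\in L^1(\R^{2N})$. Thus
\[
\iint(Ph_n)^2MM_*=\int h_n(\xi)\Big(\int\Gamma(\xi,\eta)h_n(\eta)\,d\eta\Big)d\xi .
\]
The inner integral tends to $0$ for almost every $\xi$, and is bounded by
$C\int\Gamma(\xi,\eta)\,d\eta$. Dominated convergence finishes the proof. \hfill$\Box$

\medskip
An entropy bound lets us replace the weight $MM_*$ by $F$. Apply Young's inequality
$ab\le a\log a-a+e^b$ with $a=F/(MM_*)$ and $b=\alpha|u(v,v_*)|$. For normalized $f$ and
any $\alpha>0$, this gives
\[
\alpha\iint F|u|\le2H(f|M)+\iint(e^{\alpha|u|}-1)MM_* .
\tag{4.1}
\]

\head{Proposition 4.2.} {\it Assume only that $B>0$ a.e. Given $r>2$, $H_0<\infty$ and
$\eps>0$, there is $K<\infty$ such that every normalized $f$ with $H(f|M)\le H_0$
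satisfies}
\[
\|f-M\|_{L^1_2}\le\eps\,m_r(f)+K\,D(f).
\tag{4.2}
\]

\head{Proof.} Otherwise there are functions $f_n$ violating (4.2) with $K=n$. The left side
is at most $2(N+1)$, and $m_r\ge1$. So
\[
\sup_nm_r(f_n)<\infty,\qquad D(f_n)\le C/n,\qquad\|f_n-M\|_{L^1_2}>\eps .
\tag{4.3}
\]
By the entropy and energy bounds and the Dunford--Pettis theorem, we may assume that
$f_n\rightharpoonup f$ weakly in $L^1$. Write $F_n=f_nf_{n*}$. Letting first $n$ and then
$\alpha$ tend to infinity in (4.1), we see that
\[
\iint F_n|u_n|\to0\quad\text{if the $u_n$ are uniformly bounded and }\iint|u_n|MM_*\to0 .
\tag{4.4}
\]

\head{Step 1.} We remove the kernel. Let $\delta_n=n^{-1/2}$. Use the Cauchy--Schwarz
inequality and (1.2) where $B>\delta_n$, and the collision symmetry elsewhere:
\[
\int|F_n'-F_n|\,d\mu\le C\sqrt{D(f_n)/\delta_n}+2\int_{\{B\le\delta_n\}}F_n\,d\mu
\longrightarrow0 .
\tag{4.5}
\]
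The last term tends to $0$ by (4.4) with $u_n=\int{\bf 1}_{\{B\le\delta_n\}}d\sigma$,
because $B>0$ a.e.

\head{Step 2.} We show that $f_n\to f$ strongly. Along a subsequence,
$\operatorname{sgn}(f_n-f)$ has a weak-$*$ limit $h$, with $|h|\le1$. Then
$h_n=\operatorname{sgn}(f_n-f)-h$ tends to $0$ weakly-$*$, and
\[
\|f_n-f\|_{L^1}=\int f_nh_n-\int fh_n+\int(f_n-f)h=\int f_nh_n+o(1).
\]
By the collision symmetry and (4.5),
\[
\int f_nh_n\,dv=\frac1{|\Sph|}\int F_n'\,h_n(v')\,d\mu=\iint F_n\,Ph_n+o(1).
\]
This tends to $0$ by Lemma 4.1 and (4.4). The bound on $m_r(f_n)$ upgrades the convergence
from $L^1$ to $L^1_2$. Hence $f$ is normalized, and $F'=F$ a.e.\ by (4.5).

\head{Step 3.} It is classical that this forces $f=M$, which contradicts (4.3). We recall a
proof. Averaging $F=F'$ over $\sigma$ shows that $F$ depends only on $v+v_*$ and $|v-v_*|$.
So $v-v_*$ is isotropic under $F$, and the covariance matrix of $f$ is the identity. That
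is, $\hat f(\eta)=1-\frac12|\eta|^2+o(|\eta|^2)$ as $\eta\to0$.

For the same reason, $\hat f(\xi)\hat f(\eta)$ depends only on $\xi+\eta$ and $|\xi-\eta|$.
Thus $\hat f(\xi+\eta)=\hat f(\xi)\hat f(\eta)$ whenever $\xi\perp\eta$. Every vector is
the sum of two orthogonal vectors of equal length. Splitting $n$ times, we write
$\hat f(\xi)$ as a product of $2^n$ factors $\hat f(\eta_i)$ with
$|\eta_i|^2=2^{-n}|\xi|^2$. As $n\to\infty$ this gives $\hat f(\xi)=e^{-|\xi|^2/2}$.
\hfill$\Box$

\head{Proof of Theorem 1, part (II).} Apply (4.2) to $f(t)$, with $r=s+\gamma>2$ and
$H_0=H(f_0|M)$. By part (I) and (1.5),
\[
\frac1T\int_0^T\|f(t)-M\|_{L^1_2}\,dt\le\eps C_s+\frac{KH_0}T .
\]
Let $T\to\infty$ and then $\eps\to0$. This completes the proof of Theorem 1. \hfill$\Box$

\section{An Algebraic Rate for Cutoff Kernels with $\gamma\ge-1$}

We now assume the hypotheses of Theorem 2; note that (1.6) implies (1.1). Put $k=s-2$,
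$H_0=H(f_0|M)$ and $\ell=\log(1+f)$. Constants may depend on $N,\gamma,s,K_*,b$ and $f_0$,
but not on $\sup B$. Every normalized $f$ with $H(f|M)\le H_0$ satisfies
$\int f\ell\,dv\le C$.

We quote two results. First, if $B$ is bounded, then (B) has a solution in
$C^1([0,\infty);L^1)$ which is a weak solution and satisfies (1.3) with equality
\cite{A72,Lu99}. Second, by Villani's inequality \cite[Theorem 2.1]{V03}, every normalized
$g$ of finite entropy satisfies
\[
\int\la z\ra^2j(g'g_*',gg_*)\,d\mu\ge c_N\,H(g|M)\,
\min_{|e|=1}\int\big(|v|^2-(v\cdot e)^2\big)g\,dv ,
\tag{5.1}
\]
with $c_N>0$. For $H(g|M)\le H_0$ the minimum has a uniform positive lower bound. Indeed,
by (4.1), a cylinder about $\R e$ of small radius, depending only on $N$ and $H_0$, carries
at most half the mass of $g$.

\head{Lemma 5.1.} {\it If $B$ is bounded, the solution just described satisfies
$\int\la v\ra^kf\ell\,dv\le C(1+t)$.}

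\head{Proof.} In this proof we replace $B$ by
$(B(z,\sigma)+B(z,-\sigma)){\bf 1}_{\{\theta\le\pi/2\}}$, and $b$ likewise. This does not
change $Q$, and (1.6) still holds for $\theta\le\pi/2$. For fixed $v_*$ and any $u\ge0$,
the change of variables $v\mapsto v'$ of \cite{ADVW} gives
\[
\int b\,u(v')\,d\sigma\,dv=\int_{\Sph}\frac{b\,d\sigma}{\cos^N(\theta/2)}\int u\,dv
\le C\int u\,dv .
\tag{5.2}
\]
In the spirit of the $L^p$ estimates of \cite{DM05}, we combine this with a convexity
inequality. Since $\ell'-\ell\le(f'-f)/(1+f)$,
\[
f\ell'\le f\ell+f' .
\tag{5.3}
\]
Let $\Phi=\min\{\la v\ra^k,R\}$ and $\beta(f)=(1+f)\ell-f$. By (5.2) and (5.3),
$BF(\ell+\ell')$ is integrable, uniformly in time. So the chain rule and the collision
symmetry give, for almost every $t$,
\[
\frac d{dt}\int\Phi\,\beta(f)\,dv=\int BF\,(\Phi'\ell'-\Phi\ell)\,d\mu .
\tag{5.4}
\]
We show that the right side is at most $Cm_k$, with $C$ independent of $R$.

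\smallskip\noindent{\it The region $|z|>1$.} Here $B\le b$, and by (5.3)
\[
F(\Phi'\ell'-\Phi\ell)\le f_*f\ell\,(\Phi'-\Phi)+f_*\Phi'f' .
\]
The last term contributes at most $Cm_k$, by (5.2). The same is true of the first term,
provided that
\[
\int B\,(\Phi'-\Phi)\,d\sigma\le C\la v_*\ra^k .
\tag{5.5}
\]
If $\Phi(v)=R$, the left side is nonpositive. Otherwise
$\Phi'-\Phi\le\la v'\ra^k-\la v\ra^k$. Suppose that $\la v_*\ra\le\eta\la v\ra$, where
$\eta\le1$. From $|v'-v_*|=|z|\cos(\theta/2)$ we get
$\la v'\ra\le(\cos(\theta/2)+4\eta)\la v\ra$. Both bounds in (1.6) then give
\[
\int B\,(\Phi'-\Phi)\,d\sigma
\le\la v\ra^k\int B\,\big(\cos^k(\theta/2)-1+C\eta\big)\,d\sigma
\le\la v\ra^k|z|^\gamma(-c+C\eta).
\]
Fix $\eta$ so that this is negative. In the remaining case $\la v_*\ra>\eta\la v\ra$, we
have $\la v'\ra^k\le E^{k/2}\le C\la v_*\ra^k$. This proves (5.5).

\smallskip\noindent{\it The region $|z|\le1$.} Let $S=\Phi(\frac12(v+v_*))$, which is
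collision invariant. We have $|\Phi-S|+|\Phi'-S|\le C|z|\la v_*\ra^k$, and $|z|B\le b$
because $\gamma\ge-1$. By (5.3) and (5.2), replacing $\Phi$ and $\Phi'$ by $S$ costs at most
\[
C\int b\,\la v_*\ra^kf_*\,(2f\ell+f')\,d\mu\le Cm_k .
\]
Put $G=(1+f)(1+f_*)$. Exchanging the two particles, and then using the collision symmetry,
\[
\int_{|z|\le1}BSF(\ell'-\ell)\,d\mu
=\frac12\int_{|z|\le1,\ F>F'}BS\,(F-F')\log\frac{G'}G\,d\mu .
\]
Where $F>F'$ we have $G'\le G+f'+f_*'$ and $F-F'\le G$. Hence
$(F-F')\log(G'/G)\le f'+f_*'$ there. By the same two symmetries, the last integral, with its
factor $\frac12$, is at most
\[
\int_{|z|\le1}BSf\,d\mu\le Cm_k\int_{|z|\le1}|z|^\gamma\,dz\le Cm_k .
\]

Now integrate (5.4) in time. Since $k\le s+\gamma$, Theorem 1 gives
$\int_0^tm_k\,d\tau\le Ct$ and $m_k\le C(1+t)$. Let $R\to\infty$ and use
$f\ell-f\le\beta(f)\le f\ell$. \hfill$\Box$

\head{Lemma 5.2.} {\it For every normalized $f$ with $H(f|M)\le H_0$, and every $\rho\ge2$,}
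\[
H(f|M)\le C\rho^3D(f)+C\rho^{4-s}(\log\rho)\Big(m_s+\int\la v\ra^kf\ell\,dv\Big).
\]

\head{Proof.} Let $\delta=\rho^{1-s}$ and $g=(1-\delta)f+\delta M$. Then $g$ is normalized.
Since $u\log u$ is superadditive and convex,
\[
(1-\delta)H(f|M)-\delta-\delta\log(1/\delta)\le H(g|M)\le H_0 .
\tag{5.6}
\]
Let $U$ be any function with $\delta^2MM_*\le U\le(f+M)(f_*+M_*)$. Then
$U'\ge\delta^2MM_*$, because $MM_*$ is collision invariant. Also $\log U\le\ell+\ell_*$,
because $M\le1$. By the collision symmetry, the set $U>U'$ carries half of the following
integral. So for $a=0$ and $a=k$,
\begin{align*}
\int\la z\ra^aj(U',U)\,d\mu
&\le2\int\la z\ra^a\,U\log\frac U{\delta^2MM_*}\,d\mu\\
&\le C\iint(\la v\ra^a+\la v_*\ra^a)(f+M)(f_*+M_*)(\ell+\ell_*+E+\log\rho)\\
&\le C(\log\rho)\Big(m_{a+2}+\int\la v\ra^af\ell\,dv\Big).
\tag{5.7}
\end{align*}
In the last line we used $\int f\ell\,dv\le C$ and $\la v\ra^aM\ell\le Cf$.

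Both $gg_*$ and $U_0=(1-\delta)(fM_*+Mf_*)+\delta MM_*$ are admissible choices of $U$, and
$gg_*=(1-\delta)^2F+\delta U_0$. The function $j$ is convex and homogeneous of degree one,
hence subadditive. Distinguishing $\la z\ra\le\rho$ from $\la z\ra>\rho$, we get
\[
\la z\ra^2j(g'g_*',gg_*)\le\rho^3\la z\ra^{-1}j(F',F)+\rho^3\delta\,j(U_0',U_0)
+\rho^{2-k}\la z\ra^kj(g'g_*',gg_*).
\]
Here $\la z\ra^{-1}\le B/K_*$ and $\rho^3\delta=\rho^{2-k}=\rho^{4-s}$. Integrate against
$d\mu$. Bound the left side from below by (5.1) and (5.6), and the last two terms from
above by (5.7) with $a=0$ and $a=k$. \hfill$\Box$

\head{Proof of Theorem 2.}

\head{Step 1.} Suppose that $B$ is bounded, and let ${\cal H}(t)=H(f(t)|M)$. Then
$\dot{\cal H}=-D$ almost everywhere. By Theorem 1 and Lemmas 5.1 and 5.2, on $[0,T]$ we
have
\[
{\cal H}\le-C\rho^3\dot{\cal H}+C(1+T)\rho^{4-s}\log\rho .
\]
Solving this linear inequality gives
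\[
{\cal H}(T)\le H_0\,e^{-T/(C\rho^3)}+C(1+T)\rho^{4-s}\log\rho .
\]
Given $0<\lambda<(s-7)/6$, choose $\alpha<1/3$ with $\alpha(s-4)-1>2\lambda$, and take
$\rho=2(1+T)^\alpha$. We obtain
\[
H(f(T)|M)\le C_\lambda(1+T)^{-2\lambda},\qquad T\ge0 .
\tag{5.8}
\]

\head{Step 2.} For general $B$ we use the usual approximation \cite{A81}. The kernels
$B_n=\min\{B,n\}$, $n\ge K_*$, satisfy (1.6). So their solutions $f^n$ satisfy Theorem 1(I)
and (5.8) uniformly in $n$. For a test function $\vp$, Lemma 2.1 shows that
$L_n\vp\to L\vp$ almost everywhere, with $|L_n\vp|\le C_\vp|z|^{2+\gamma}$. In particular
the functions $t\mapsto\int\vp f^n\,dv$ are uniformly Lipschitz. By the Dunford--Pettis and
Ascoli theorems, a subsequence of $f^n(t)$ converges weakly in $L^1$ to some $f(t)$, for
every $t$.

The entropy and moment bounds allow us to pass to the limit in (1.4). The inequalities (1.3)
and (5.8) are preserved, because $H$ and $j$ are convex and lower semicontinuous and $B_n$
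increases to $B$ (cf.\ \cite{DL}). Thus $f$ is a weak solution satisfying (5.8).

Finally, $f$ and $M$ have the same mass and energy, so
\[
\|f-M\|_{L^1_2}=2\int\la v\ra^2(M-f)^+\,dv\le4\int\la v\ra^2\sqrt M\,|\sqrt M-\sqrt f|\,dv
\le C\|\sqrt f-\sqrt M\|_{L^2}.
\]
Since $\log(f/M)\ge2(1-\sqrt{M/f})$, we have $\|\sqrt f-\sqrt M\|_{L^2}^2\le H(f|M)$. The
theorem now follows from (5.8). \hfill$\Box$

\end{document}
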